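\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\ql}{\overline{\mathbb Q}_l}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\sHom}{{\mathcal H}om}

\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
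\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The kernel of the strange bilinear form]{On the kernel of the strange bilinear form of Drinfeld and Wang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a curve over a finite field and $G:=SL(2)$. Drinfeld and Wang defined a bilinear form on automorphic functions by means of the inverse of the standard intertwiner. They proved that on unramified functions its kernel is the trace of Frobenius on $\Delta_*\ql$, where $\Delta$ is the diagonal of $\Bun_G$. Their proof rests on Schieder's analysis of the singularities of the Drinfeld--Lafforgue--Vinberg degeneration. We give a short self-contained proof, without Zastava spaces, factorization, or Mellin transform. The relevant traces sum to zero over a certain vector space, and this identity is the recursion that defines the inverse of the intertwiner.
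\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some notation}

\subsubsection{}
Throughout, $X$ is a smooth projective geometrically connected curve over $k=\bF_q$, of any characteristic. We write $F$ for its function field, $\bA$ for the adeles, and $O_\bA$ for the integral adeles. Put $G:=SL(2)$ and $K:=G(O_\bA)$, and let $B=TN$ be the upper-triangular Borel subgroup. Haar measures are normalized by $\mes K=1$ and $\mes (N(\bA)/N(F))=1$. Automorphic functions have values in a fixed field of characteristic $0$.

\subsubsection{}
We view $G$-bundles as rank 2 vector bundles with trivialized determinant. The rank of a morphism of vector bundles is its generic rank. A morphism $f:\cL_1\to\cL_2$ of rank 1 has a divisor of zeros $D_f$, and the saturation of $\im f$ in $\cL_2$ is $(\im f)(D_f)$. The letters $D,D'$ always denote \emph{effective} divisors on $X$.

\subsection{Subject of this article}

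\subsubsection{The form $\cB$}
Let $\cA_c^K$ be the space of finitely supported functions on the set $K\backslash G(\bA)/G(F)$ of isomorphism classes of $G$-bundles. Let $\cC_+^K$ (resp.\ $\cC_-^K$) be the space of functions on
\[
K\backslash G(\bA)/T(F)N(\bA)=\Pic X
\]
that vanish in degrees $\ll0$ (resp.\ $\gg0$). Integration over $G(\bA)/T(F)N(\bA)$ gives a pairing $\langle\,,\rangle$ of $\cC_+^K$ with $\cC_-^K$. The constant term $\CT:\cA_c^K\to\cC_-^K$ and the intertwiner $M:\cC_+^K\to\cC_-^K$ are given by
\[
(\CT h)(g)=\int\limits_{N(\bA)/N(F)}h(gn)\,dn,\qquad
(M\varphi)(g)=\int\limits_{N(\bA)}\varphi\bigl(gn\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\bigr)\,dn .
\]
We will see in Lemma~\ref{l:M} that $M$ is bijective. The `strange' bilinear form of V.~Drinfeld and J.~Wang \cite{DW} is\footnote{In \cite{DW} the form is defined for all $K$-finite functions, but the theorem concerns $K$-invariant ones. Since the intertwiner commutes with $K$, the inverse used there restricts to the inverse used here.}
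\[
\cB(h_1,h_2):=\int\limits_{G(\bA)/G(F)}h_1(g)h_2(g)\,dg-\langle M^{-1}\CT h_1\,,\CT h_2\rangle .
\]

\subsubsection{The function $b$}
Let $\Delta:\Bun_G\to\Bun_G\times\Bun_G$ be the diagonal of the moduli stack of $G$-bundles, and let $l$ be a prime not dividing $q$. For $G$-bundles $\cL_1,\cL_2$ on $X$, we write $b(\cL_1,\cL_2)$ for the trace of the geometric Frobenius on the stalk of the complex $\Delta_*\ql$ at $(\cL_1,\cL_2)$. We write $b_{naive}(\cL_1,\cL_2)$ for the number of $G$-bundle isomorphisms $\cL_1\to\cL_2$.

Our goal is a simple proof of the main theorem of \cite{DW} (Theorem~1.3.4 of the arXiv version).

\begin{thm}[Drinfeld--Wang]\label{t:main}
For all $h_1,h_2\in\cA_c^K$,
\begin{equation}\label{e:main}
\cB(h_1,h_2)=\int\limits_{(G\times G)(\bA)/(G\times G)(F)}b(g_1,g_2)\,h_1(g_1)h_2(g_2)\,dg_1dg_2\,.
\end{equation}
\end{thm}

We express \eqref{e:main} by saying that $b$ is the \emph{kernel} of $\cB$. The proof shows that $b$ is integer-valued, so \eqref{e:main} makes sense for any field of coefficients of characteristic 0.

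\subsection{The idea of the proof}

\subsubsection{The functions $\alpha$ and $r$}
Each $z\in\bA/O_\bA$ has a divisor of poles. Let $\alpha(D)$ be the number of $z$ whose divisor of poles is $D$. Since $\alpha(0)=1$, there is a unique integer-valued function $r$ on effective divisors such that
\begin{equation}\label{e:r}
r(0)=1,\qquad \sum_{0\le D'\le D}\alpha(D')\,r(D-D')=0\quad\mbox{for } D\ne0 .
\end{equation}
This recursion is all that we will use about $r$. Up to normalization, $M$ is convolution with $\alpha$, so $M^{-1}$ is convolution with $r$. It follows that the kernel of $\cB$ is
\begin{equation}\label{e:kernel}
b_{naive}(\cL_1,\cL_2)-\sum_{f:\cL_1\to\cL_2,\ \rk f=1}r(D_f).
\end{equation}

\subsubsection{The same recursion in geometry}
Compactifying $\Delta$ expresses $b-b_{naive}$ through certain traces $s(f)$, again indexed by the morphisms $f$ of rank 1. The problem is to show that $s(f)=(1-q)\,r(D_f)$.

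We do it in two steps. First, a modification of $\cL_1$ and $\cL_2$ at one point of large degree makes $\Ker f$ a direct summand, without changing $s(f)$ or $D_f$. Second, a morphism obtained in this way is the origin of a natural vector space of morphisms $f_w$, and $\sum_w s(f_w)=0$ for a general reason. If $D_f\ne0$, this vector space is the space of $z\in\bA/O_\bA$ with poles bounded by $D_f$, and the vanishing of the sum is the recursion \eqref{e:r}.

\subsection{Relation with earlier works}

\subsubsection{The known proofs}
In \cite{DW} the two sides of \eqref{e:main} are evaluated separately and the answers are compared. The operator $M$ is inverted using Mellin transform. The value of $b$ is quoted from S.~Schieder \cite[Prop.~8.1.5]{S1}, and this is where the difficulty lies. Schieder constructs factorizable local models of the Drinfeld--Lafforgue--Vinberg degeneration, uses them to express the boundary stalks through the cohomology of open Zastava spaces, and then computes the trace of Frobenius on that cohomology. Wang's extension of the theorem to split reductive groups \cite{W} relies in a similar way on \cite{S2}. A categorical relation between the degeneration and the intertwiner is due to L.~Chen \cite{Ch}.

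None of these results is used below. Schieder's three steps are replaced by Subsections~\ref{ss:Hecke}--\ref{ss:recursion}, and no closed formula for $M^{-1}$ is needed. Schieder's formula comes out as a by-product (Remark~\ref{r:Schieder}). We determine only the traces that the theorem asks for, whereas \cite{S1,S2} determine the stalks themselves.

\subsubsection{What is borrowed}
The compactification of $\Delta$ is Drinfeld's, and its use in Lemma~\ref{l:boundary} follows \cite[Sect.~8]{S1}. Sect.~\ref{s:B} is a shortened version of the function field case of \cite[Sects.~5--6]{DW}. Lemma~\ref{l:zero} is a numerical form of the contraction principle (see \cite{Sp} and \cite[Sect.~5]{BFGM}), and deriving a recursion for stalks from a contracting action goes back to Kazhdan and Lusztig \cite{KL}. The stack $\cY$ of Subsect.~\ref{ss:W} is an open part of the Drinfeld--Laumon compactification of $\Bun_B$, see \cite{Lau}. Very negative subbundles are a standard source of smooth charts \cite{BFGM}, and modifications away from the degeneracy locus are used for quasimaps in \cite{GN}. What seems to be new is the linear space $\cW$ of Subsect.~\ref{ss:W} as a direct source of \eqref{e:r}, and the reduction of an arbitrary $f$ to a point of its zero section.

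\subsection{Structure of the article}
Sect.~\ref{s:B} shows that the kernel of $\cB$ is \eqref{e:kernel}. Sect.~\ref{s:trace} lists the facts on $l$-adic sheaves that we need and proves a vanishing lemma. Sect.~\ref{s:b} shows that $b$ also equals \eqref{e:kernel}.

\section{The kernel of the form $\cB$}\label{s:B}

No sheaf theory is involved in this section.

\subsection{Volumes}
The bundle $\cL$ attached to $g\in G(\bA)$ is the sheaf of vectors $v\in F^2$ such that $gv$ is integral. The line bundle attached to $g$ is the subbundle $\cL\cap Fe_1$. In this way $K\backslash G(\bA)/B(F)$ classifies $G$-bundles with a line subbundle. The volume of a $K$-orbit in $G(\bA)/G(F)$ or in $G(\bA)/B(F)$ is $1/|\Aut|$, where $\Aut$ is the automorphism group of the corresponding object. In particular, the form $\int h_1h_2$ has kernel $b_{naive}$.

The measure on $G(\bA)/T(F)N(\bA)$ is the direct image of the one on $G(\bA)/B(F)$. Let $\mu(\cM)$ be the volume of the $K$-orbit corresponding to $\cM\in\Pic X$. Extensions of $\cM^{-1}$ by $\cM$ are classified by $H^1(\cM^2)$ and have automorphism group $H^0(\cM^2)$, while $\Aut\cM=k^\times$. Hence
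\begin{equation}\label{e:mu}
\mu(\cM)=\frac{|H^1(\cM^2)|}{(q-1)\,|H^0(\cM^2)|}=\frac{q^{-\chi(\cM^2)}}{q-1}\,.
\end{equation}
Let $n(\cL,\cM)$ be the number of line subbundles of $\cL$ isomorphic to $\cM$. It is finite, and it is zero if $\deg\cM\gg0$. For $h\in\cA_c^K$ we have
\begin{equation}\label{e:CT}
\mu(\cM)\cdot(\CT h)(\cM)=\sum_{\cL}\frac{n(\cL,\cM)\,h(\cL)}{|\Aut\cL|}\,,
\end{equation}
because both sides equal the integral of $h$ over the part of $G(\bA)/B(F)$ lying above $\cM$.

\subsection{The operator $M^{-1}$}

\begin{lem}\label{l:M}
The operator $M:\cC_+^K\to\cC_-^K$ is bijective, and
\begin{equation}\label{e:Minverse}
(M^{-1}\psi)(\cM)=(q-1)\sum_D r(D)\cdot(\mu\psi)(\cM^{-1}(D)).
\end{equation}
\end{lem}

\begin{proof}
Let $\cM$ be attached to $\diag(a,a^{-1})$. For $y\in\bA$ put $z:=a^2y$. Then
\[
\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}
\begin{pmatrix}1&y\\0&1\end{pmatrix}
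\begin{pmatrix}0&1\\-1&0\end{pmatrix}e_1=-a^{-1}\begin{pmatrix}z\\1\end{pmatrix}.
\]
So the line bundle attached to this product of matrices is $\cM^{-1}(-D)$, where $D$ is the divisor of poles of $z$. The $y$'s with a given class $z\bmod O_\bA$ form a set of volume $\mes(a^{-2}O_\bA)=q^{\chi(\cM^2)}$. Using \eqref{e:mu}, we get
\[
(q-1)\,\mu(\cM)\cdot(M\varphi)(\cM)=(\alpha*\varphi)(\cM^{-1}),
\]
where $(\alpha*\varphi)(\cM):=\sum_D\alpha(D)\varphi(\cM(-D))$; for $\varphi\in\cC_+^K$ the sum is finite. By \eqref{e:r}, convolution with $\alpha$ and convolution with $r$ are mutually inverse operators on $\cC_+^K$. The lemma follows.
\end{proof}

\subsection{A formula for the kernel}

\begin{prop}\label{p:B}
The kernel of $\cB$ is the function \eqref{e:kernel}.
\end{prop}

\begin{proof}
We have $\langle\varphi,\psi\rangle=\sum_\cM\mu(\cM)\varphi(\cM)\psi(\cM)$. So by \eqref{e:Minverse} and \eqref{e:CT}, the form $\langle M^{-1}\CT h_1\,,\CT h_2\rangle$ has kernel
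\[
\sum_{D}r(D)\sum_{\cM\in\Pic X}(q-1)\cdot n(\cL_1,\cM^{-1}(D))\cdot n(\cL_2,\cM),
\]
in which only finitely many terms are nonzero. The inner sum is the number of $f:\cL_1\to\cL_2$ of rank 1 with $D_f=D$. Indeed, if the saturation of $\im f$ is isomorphic to $\cM$, then $\im f\simeq\cM(-D)$ and $\Ker f\simeq\cM^{-1}(D)$. Conversely, given subbundles $\cM^{-1}(D)\subset\cL_1$ and $\cM\subset\cL_2$, there are $q-1$ morphisms $\cL_1/\cM^{-1}(D)\to\cM$ with divisor $D$.
\end{proof}

\section{Recollections on trace functions and a vanishing lemma}\label{s:trace}

The goal of this section is Lemma~\ref{l:zero}, which has nothing to do with the curve $X$.

\subsection{Standard facts}\label{ss:facts}
Stacks are algebraic and locally of finite type over $k$, and functors are derived. The \emph{trace function} of a constructible $\ql$-complex assigns to each $k$-point the trace of the geometric Frobenius on the stalk. We take direct images only along representable morphisms of finite type, so the following facts reduce to the case of schemes. For that case see \cite{De} and, for (iii), also \cite[Exp.~III, 1.6]{SGA5}.

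(i) Direct image commutes with smooth base change.

(ii) If $p$ is proper then $p_*$ commutes with any base change, and the trace function of $p_*\cF$ is obtained by summing that of $\cF$ over the $k$-points of the fibers of $p$.

(iii) For products over $k$ one has $(p\times p')_*(\cF\boxtimes\cF')=p_*\cF\boxtimes p'_*\cF'$.

(iv) Let $\cK_\eta$ be the Kummer sheaf on $\bG_m$ whose trace function is a character $\eta$ of $k^\times$. Its pullback under multiplication is $\cK_\eta\boxtimes\cK_\eta$. If $j:\bG_m\to\bA^1$ is the inclusion, the trace function of $j_*\cK_\eta$ at $0$ equals $1-q$ for $\eta=1$ and $0$ for $\eta\ne1$. In both cases the trace function of $j_*\cK_\eta$ has sum zero over $k$.

\subsection{The function $s_t$}\label{ss:s}
Let $t$ be a regular function on a stack $Z$. Consider the projection
\[
\sigma:\{(z,u)\in Z\times\bG_m\,|\,t(z)=u^2\}\to Z,
\]
and let $s_t$ be the trace function of $\sigma_*\ql$. By (i),
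\begin{equation}\label{e:smooth}
s_{t\circ\rho}=s_t\circ\rho\quad\mbox{for every smooth morphism }\rho:Z'\to Z.
\end{equation}
Over the open substack $\{t\ne0\}$ the morphism $\sigma$ is finite, so by (ii),
\begin{equation}\label{e:open}
s_t(z)=|\{u\in k^\times\,|\,u^2=t(z)\}|\quad\mbox{if }t(z)\ne0 .
\end{equation}

\subsection{Linear spaces}\label{ss:linear}
A \emph{linear space} over a stack $Y$ is a stack $W=\Spec\Sym\cE$, where $\cE$ is a coherent sheaf on $Y$. Its fibers are vector spaces, whose dimension may jump. Its projectivization $\bP(W):=(W\setminus0)/\bG_m$ is proper over $Y$.

Our examples come from the following fact \cite[7.7.6, 7.7.8]{EGA}. Let $\cN$ be a vector bundle on $X\times Y$, and let $\cQ$ be a coherent sheaf on $X\times Y$ flat over $Y$. Then the functor $S\mapsto\Hom(\cN_S,\cQ_S)$ on $Y$-schemes is a linear space over~$Y$.

\begin{lem}\label{l:zero}
Let $W$ be a linear space over $Y$, and let $t$ be a linear function on $W$. Then for every $y\in Y(k)$,
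\[
\sum_{w\in W_y(k)}s_t(w)=0 .
\]
\end{lem}

\begin{proof}
Let $\widetilde W$ be the tautological line bundle over $\bP(W)$. The morphism $\widetilde W\to W$ is proper, and it is an isomorphism over $\{t\ne0\}$. So by (ii), the sum does not change if $W$ is replaced by $\widetilde W$. The set $\widetilde W_y(k)$ is a disjoint union of fibers of $\widetilde W\to\bP(W)$, so it is enough to prove the lemma when $W$ is a line bundle. Replacing $Y$ by the frame bundle and using \eqref{e:smooth}, we may assume that $W=Y\times\bA^1$ and $t(y,\lambda)=t_0(y)\cdot\lambda$.

The direct image of $\ql$ under the squaring map $\bG_m\to\bG_m$ is $\bigoplus_{\eta^2=1}\cK_\eta$. (For even $q$, squaring is a universal homeomorphism and $\eta=1$ is the only term.) Let $j'$ be the inclusion of $\{t_0\ne0\}$ into $Y$. By (ii)--(iv),
\[
\sigma_*\ql=\bigoplus_{\eta^2=1}(j'\times j)_*(t_0^*\cK_\eta\boxtimes\cK_\eta)
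=\bigoplus_{\eta^2=1}j'_*t_0^*\cK_\eta\boxtimes j_*\cK_\eta\,.
\]
By (iv), the trace function of each summand has sum zero over $\lambda\in k$.
\end{proof}

\section{Computation of the function $b$}\label{s:b}

In this section we prove that $b$ equals \eqref{e:kernel}. The key statement is Proposition~\ref{p:s}.

\subsection{The stack $\cH_\Lambda$}
For a line bundle $\Lambda$ on $X$, let $\Bun_\Lambda$ be the stack of rank 2 bundles $\cL$ with an isomorphism $\det\cL\simeq\Lambda$. Thus $\Bun_\cO=\Bun_G$. Let $\cH_\Lambda$ be the linear space over $\Bun_\Lambda\times\Bun_\Lambda$ that classifies all morphisms $f:\cL_1\to\cL_2$. Since regular functions on $X$ are constant, $f\mapsto\det f$ is a regular function on $\cH_\Lambda$. Put
\[
s:=s_{\det}\,.
\]

\begin{lem}\label{l:boundary}
For any $G$-bundles $\cL_1,\cL_2$,
\[
b(\cL_1,\cL_2)=b_{naive}(\cL_1,\cL_2)+\frac1{q-1}\sum_{f:\cL_1\to\cL_2,\ \rk f=1}s(f).
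\]
\end{lem}

\begin{proof}
Identify $\Bun_G$ with the substack $\{\det f=1\}$ of $\cH_\cO$. Then $\Delta$ is the composition
\[
\Bun_G\overset{\iota}\longrightarrow\bP(\cH_\cO)\longrightarrow\Bun_G\times\Bun_G\,,
\]
whose second arrow is proper. The base change of $\iota$ to the $\bG_m$-torsor $\cH_\cO\setminus0$ is the morphism
\[
\{\det f=1\}\times\bG_m\to\cH_\cO\setminus0,\qquad(f,u)\mapsto uf .
\]
The substitution $(f,u)\mapsto(uf,u)$ identifies it with the morphism $\sigma$ of Subsect.~\ref{ss:s}. So by facts (i) and (ii) of Subsect.~\ref{ss:facts},
\[
b(\cL_1,\cL_2)=\frac1{q-1}\sum_{f\ne0}s(f).
\]
By \eqref{e:open}, the sum of the terms with $\det f\ne0$ is the number of pairs $(f,u)$ with $\det(u^{-1}f)=1$. This number is $(q-1)\,b_{naive}(\cL_1,\cL_2)$.
\end{proof}

\subsection{Modification at one point}\label{ss:Hecke}
Call a morphism $f\in\cH_\Lambda(k)$ of rank 1 \emph{good} if
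\[
H^1(X,\sHom(\im f,\Ker f))=0 .
\]

\begin{lem}\label{l:Hecke}
For every $f\in\cH_\Lambda(k)$ of rank $1$ there exist a line bundle $\Lambda'$ and a good $f'\in\cH_{\Lambda'}(k)$ such that $s(f')=s(f)$ and $D_{f'}=D_f$.
\end{lem}

\begin{proof}
Let $x$ be a closed point of $X$ and $\Lambda':=\Lambda(-x)$. Let $\cZ$ be the stack whose $S$-points are commutative squares of rank 2 bundles on $X\times S$
\[
\begin{CD}
\cL_1' @>{f'}>> \cL_2'\\
@VVV @VVV\\
\cL_1 @>{f}>> \cL_2
\end{CD}
\]
with the following properties: $f\in\cH_\Lambda(S)$, the vertical arrows are inclusions, each $\ell_i:=\cL_i/\cL_i'$ is a line bundle on $x\times S$, and $f$ induces an isomorphism $\ell_1\to\ell_2$. Then $\det\cL_i'=\Lambda'$, so $f'\in\cH_{\Lambda'}(S)$, and $\det f'=\det f$.

Both projections $\cH_\Lambda\leftarrow\cZ\to\cH_{\Lambda'}$ are smooth. Indeed, given $f$, a square amounts to a quotient line bundle $\ell_2$ of $\cL_2|_{x\times S}$ such that $\cL_1\to\ell_2$ is surjective. Given $f'$, it amounts to a line subbundle $\ell_1$ of $\cL_1'(x)|_{x\times S}$ on which $f'$ vanishes nowhere; then $\ell_2$ is the image of $\ell_1$ in $\cL_2'(x)|_{x\times S}$. So after extending scalars to $\bar k$, each projection is an open part of a fiber product of $\deg x$ projective line bundles. By \eqref{e:smooth}, we get $s(f)=s(f')$ for every $k$-point of $\cZ$.

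Now let $f$ be the given morphism, and take $x$ outside $D_f$. Since $f|_x\ne0$, some one-dimensional quotient $\ell_2$ of $\cL_2|_x$ receives a surjection from $\cL_1$. This lifts $f$ to $\cZ(k)$. The snake lemma gives $\Ker f'=\Ker f$ and $\Coker f'=\Coker f$. The torsion of $\Coker f$ is isomorphic to $\cO_{D_f}$, so $D_{f'}=D_f$. Finally, $\im f'=(\im f)(-x)$, whence
\[
\sHom(\im f',\Ker f')=\sHom(\im f,\Ker f)(x).
\]
So $f'$ is good if we choose $x$ of sufficiently large degree.
\end{proof}

\subsection{The linear space $\cW$}\label{ss:W}
Let $\cY$ be the stack of triples $(\cM,\cL,v)$, where $\cL\in\Bun_\Lambda$, $\cM$ is a line bundle with $H^1(X,\Lambda\otimes\cM^{-2})=0$, and $v:\cM\to\cL$ is a nonzero morphism. In families, these two open conditions are imposed on every geometric fiber. We regard $\cM$ as a subsheaf of $\cL$ and put
\[
\cN:=\Lambda\otimes\cM^{-1},\qquad\cQ:=\cL/\cM .
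\]
Since $v$ is fiberwise injective, $\cQ$ is flat over $\cY$. So by Subsect.~\ref{ss:linear}, the morphisms $w:\cN\to\cQ$ form a linear space $\cW$ over $\cY$.

Given $w$, pull back the extension $\cL$ along $w$:
\begin{equation}\label{e:pullback}
\begin{CD}
0 @>>> \cM @>>> \cL_w @>>> \cN @>>> 0\\
@. @| @VV{f_w}V @VV{w}V @.\\
0 @>>> \cM @>{v}>> \cL @>>> \cQ @>>> 0.
\end{CD}
\end{equation}
The upper row shows that $\cL_w$ is a rank 2 bundle with $\det\cL_w=\cM\otimes\cN=\Lambda$. So $w\mapsto f_w$ is a morphism $\rho:\cW\to\cH_\Lambda$.

\begin{lem}\label{l:W}
(i) The morphism $\rho$ identifies $\cW$ with the stack of pairs consisting of a point $f:\cL_1\to\cL_2$ of $\cH_\Lambda$ and a line subbundle $\cM\subset\cL_1$ such that, fiberwise, $f|_\cM\ne0$ and $H^1(X,\sHom(\cM,\cL_1/\cM))=0$.

(ii) For every $(\cM,\cL,v)\in\cY(k)$,
\begin{equation}\label{e:sum}
\sum_{w\in\Hom(\cN,\cQ)}s(f_w)=0 .
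\end{equation}
\end{lem}

\begin{proof}
(i) Given such a pair, the isomorphism $\det\cL_1\simeq\Lambda$ identifies $\cL_1/\cM$ with $\cN$. Put $\cL:=\cL_2$ and $v:=f|_\cM$, and let $w:\cN\to\cQ$ be induced by $f$. The resulting map $\cL_1\to\cL_w$ is a morphism of extensions of $\cN$ by $\cM$, hence an isomorphism. So this construction is inverse to \eqref{e:pullback}.

(ii) A line subbundle $\cM\subset\cL_1$ is a section of $\bP(\cL_1)$, and the obstructions to extending it over an infinitesimal deformation of $\cL_1$ lie in $H^1$ of its normal bundle $\sHom(\cM,\cL_1/\cM)$. So $\rho$ is smooth by (i). For local sections $m$ of $\cM$ and $n$ of $\cN$, diagram \eqref{e:pullback} gives the equality
\begin{equation}\label{e:det}
(\det f_w)\cdot m\otimes n=v(m)\wedge w(n)
\end{equation}
in $\Lambda$. So the function $\det\circ\rho$ on $\cW$ is linear. Now apply \eqref{e:smooth} and Lemma~\ref{l:zero}.
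\end{proof}

\subsection{The recursion}\label{ss:recursion}

\begin{prop}\label{p:s}
For every $\Lambda$ and every $f\in\cH_\Lambda(k)$ of rank $1$,
\[
s(f)=(1-q)\,r(D_f).
\]
\end{prop}

\begin{proof}
We use induction on the degree of $D:=D_f$, for all $\Lambda$ at once. By Lemma~\ref{l:Hecke}, we may assume that $f:\cL_1\to\cL_2$ is good. Then $\cL_1=\cM\oplus\Ker f$ with $\cM\simeq\im f$, and the pair $(f,\cM)$ satisfies the conditions of Lemma~\ref{l:W}(i). It corresponds to the point $w=0$ over $(\cM,\cL_2,f|_\cM)\in\cY(k)$. Thus $f=f_0$, and \eqref{e:sum} reads
\begin{equation}\label{e:origin}
s(f)=-\sum_{w\ne0}s(f_w).
\end{equation}
The saturation of $\cM$ in $\cL_2$ is $\cM(D)$, so we have an exact sequence
\[
0\to\cM(D)/\cM\to\cQ\to\cN(-D)\to0 .
\]

Suppose that $D=0$. Then $\cQ=\cN$, and by \eqref{e:det} the map $w\mapsto\det f_w$ is a bijection $\Hom(\cN,\cQ)\to k$. By \eqref{e:open}, the sum in \eqref{e:origin} counts each $u\in k^\times$ once. So $s(f)=1-q$.

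Suppose that $D\ne0$. Then $\Hom(\cN,\cN(-D))=0$, so every $w$ takes values in $\cM(D)/\cM$. Trivializing $\cM$ and $\cN$ near $D$, we get
\[
\Hom(\cN,\cQ)\simeq H^0(X,\cO(D)/\cO)\subset\bA/O_\bA\,.
\]
If $w$ has divisor of poles $D'\le D$, then $\im w=\cM(D')/\cM$. The image of $f_w$ is the preimage of $\im w$ in $\cL_2$, which is $\cM(D')$. So $f_w$ has rank 1 and $D_{f_w}=D-D'$. There are $\alpha(D')$ such $w$, and $D'=0$ only for $w=0$. Now \eqref{e:origin}, the induction hypothesis, and \eqref{e:r} give
\[
s(f)=-(1-q)\sum_{0<D'\le D}\alpha(D')\,r(D-D')=(1-q)\,r(D).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
By Lemma~\ref{l:boundary} and Proposition~\ref{p:s}, the function $b$ equals \eqref{e:kernel}; in particular, it is integer-valued. By Proposition~\ref{p:B}, the function \eqref{e:kernel} is the kernel of $\cB$. \qed

\begin{rem}\label{r:Schieder}
The recursion \eqref{e:r} is easy to solve. The function $\alpha$ is multiplicative on divisors with disjoint supports, and for a closed point $x$ with residue field of order $q_x$,
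\[
\sum_{n\ge0}\alpha(nx)\tau^n=\frac{1-\tau}{1-q_x\tau}\,.
\]
The inverse series is $1+(1-q_x)(\tau+\tau^2+\cdots)$, so $r(D)=\prod_{x\in D}(1-q_x)$, the product being over the support of $D$. With this value of $r$, the equality of $b$ and \eqref{e:kernel} is Schieder's formula \cite[Prop.~8.1.5]{S1}.
\end{rem}

\end{document}
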